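\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\A{\mathcal A}
\def\oV{\overline V}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title{On the volume of half-dimensional amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Amoebas, Harnack varieties, toric varieties, complete intersections, self-intersection numbers.}
\subjclass{Primary 14T20, 14M25; Secondary 14C17, 14P25}

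\begin{abstract}
The amoeba of an $n$-dimensional subvariety $V$ of $(\C^*)^{2n}$ has volume at most $\pi^{2n}\alpha(V)/2$, where $\alpha(V)$ is the self-intersection number of $V$. For $n=1$ equality holds for the simple Harnack curves, and Mikhalkin asked whether it can hold in higher dimensions. We show that the answer is negative, for every $n\ge2$, when $V$ meets properly the coordinate subspaces of $\PP^{2n}$, or the orbits of any projective toric variety whose rays are in general position. Indeed, an open part of the amoeba is then covered at least four times. For arbitrary $V$ we show that equality would force the amoeba map to collapse a Zariski dense family of real curves, either in $V$ or in one of its boundary divisors.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the geometry of a subvariety $V$ of a complex torus can be read from its amoeba $\A(V)$, the image of $V$ under the map $\Log(z)=(\log|z_1|,\log|z_2|,\ldots)$. The amoeba can have finite and non-zero volume when the dimension of $V$ is half that of the torus. For plane curves, Passare and Rullg{\aa}rd \cite{PR} proved that the area of $\A(V)$ is at most $\pi^2$ times the area of the Newton polygon. Mikhalkin and Rullg{\aa}rd \cite{MR} showed that the extremal curves are, up to translation, the possibly singular simple Harnack curves. These exist for every Newton polygon, and they cover their amoebas at most twice.

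Now let $V\subset(\C^*)^{2n}$ have dimension $n$. Madani and Nisse \cite{MN} proved that $\A(V)$ has finite volume, and Mikhalkin \cite{Mi} obtained the bound
\begin{equation}\label{bound}
\Vol\A(V)\ \le\ \frac{\pi^{2n}}{2}\,\alpha(V),
\end{equation}
where $\alpha(V)$ is the number of points in which $V$ meets a generic translate of its complex conjugate. A variety with $\alpha(V)>0$ attaining this bound would be a higher dimensional simple Harnack curve, and Mikhalkin asked in \cite[Section 3]{Mi} whether there is one with $n\ge 2$. The question is recorded as open in \cite{Ni1}. Real $n$-planes in general position, for instance, have $\alpha=1$ and volume only $\pi^{2n}/2^n$ \cite{MN}; see \cite{Ni1,Ni2} for recent work on planes and complete intersections. We prove:

\begin{Thm}\label{theorem-1}
Let $n\ge2$. Let $P\subset\R^{2n}$ be a $2n$-dimensional lattice polytope such that any $2n$ of its facet normals are linearly independent, and let $X_P$ be its toric variety. Let $V\subset(\C^*)^{2n}$ be an irreducible $n$-dimensional variety with $\alpha(V)>0$ whose closure in $X_P$ meets every orbit properly. Then:
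\begin{itemize}
\item[(i)] there is a non-empty open subset of $\A(V)$ over which $\Log|_V$ has at least four preimages; and therefore
\item[(ii)] $\Vol\A(V)<\pi^{2n}\alpha(V)/2$.
\end{itemize}
\end{Thm}

No smoothness is assumed, and $V$ may be real. The condition on $P$ can be weakened (see Theorem \ref{polytope}). For $n=1$ the statement is false, already for a line in $\PP^2$.

Theorem \ref{theorem-1} is deduced from Theorem \ref{main}, which applies to every $V$ with $\alpha(V)>0$. It says that (i) and (ii) hold unless $\Log$ has positive dimensional fibres through a Zariski dense set of points of $V$, or of one of its boundary divisors. We do not know how to treat the varieties that have such fibres (see Example \ref{dense}). Thus we answer Mikhalkin's question in all dimensions under the hypotheses of Theorem \ref{theorem-1}, and we reduce the general question to this exceptional case, but we do not settle the latter.

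The proof uses the quotient map $V\times V\to(\C^*)^{2n}$, whose fibres are the intersections of the diagonal with the products $V\times sV$. If $s$ is unitary, each point of $V\cap sV$ gives two points of $V$ with the same image under $\Log$. As $s$ runs along a circle, these two points describe loops in different homology classes. If $\Log|_V$ had no other sheets, the difference of the two loops would be the whole preimage of a loop in $\R^{2n}$, and so it would be a boundary. The hypothesis $n\ge 2$ is what allows us to keep the loops away from infinity. For plane curves, intersections with unitary translates appear in the study of the Monge--Amp\`ere measure in \cite{PR}, and Mikhalkin's proof of \eqref{bound} uses translates of the conjugate variety.

The last section contains two applications:

\vspace{0.2cm}\noindent
{\bf i)} The strict inequality $\Vol\A(V)<\pi^{2n}d^2/2$ for every irreducible $n$-dimensional variety of degree $d$ in $\PP^{2n}$, $n\geq 2$, that meets the coordinate subspaces properly, and a similar statement for complete intersections with other Newton polytopes (Corollaries \ref{projective} and \ref{ci}).

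\vspace{0.2cm}\noindent
{\bf ii)} A lower bound for the ambiguity in recovering a vector of $\C^{n+1}$ from the absolute values of $2n+1$ linear forms (Corollary \ref{phase}).

\section{Amoebas and the quotient map}

\subsection{Toric compactifications}
We set $T=(\C^*)^{2n}$ and let $S\subset T$ be the compact subtorus. Throughout, $V\subset T$ is an irreducible closed algebraic subvariety of dimension $n$. The map $\Log:T\to\R^{2n}$ is proper and its fibres are the cosets of $S$. It becomes semialgebraic if we use the coordinates $|z_i|$ on the target, and we use freely the dimension theory of semialgebraic sets \cite{BCR}. The dimension of an algebraic variety is its complex dimension, and $\dim_\R$ denotes real dimension.

Let $P\subset\R^{2n}$ be a lattice polytope of dimension $2n$. After replacing $P$ by a multiple, the characters $\chi^m$, $m\in P\cap\Z^{2n}$, embed $X_P$ in a projective space. Each face $F$ of $P$ corresponds to an orbit $O_F$. This is a quotient torus of $T$ of dimension $\dim F$, and it has its own map $\Log$. The moment map
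$$\mu:X_P\longrightarrow P,\qquad \mu(w)=\frac{\sum_m|\chi^m(w)|^2\,m}{\sum_m|\chi^m(w)|^2},$$
extends smoothly to the projective space. Its fibres are the orbits of $S$, and on $T$ it is the composition of $\Log$ with a diffeomorphism of $\R^{2n}$ onto the interior of $P$ (see \cite[Section 4.2]{Fu}).

We write $\oV$ for the closure of $V$ in $X_P$. It \emph{meets every orbit properly} if
$$\dim(\oV\cap O)\le n-\operatorname{codim}O$$
for each orbit $O$ that it meets. Every $V$ has this property in some smooth projective $X_P$ (see \cite{Te}). The \emph{boundary divisors} of $V$ are then the irreducible components of the sets $\oV\cap O$ with $\operatorname{codim}O=1$. They have dimension $n-1$.

\subsection{Local degrees}
A point $x\in\R^{2n}$ is a \emph{regular value} if it is not the image of a singular point of $V$ or of a critical point of $\Log|_{V_{\rm reg}}$. The other values form a closed semialgebraic set $\Sigma$ with $\dim_\R\Sigma<2n$. The number $m(x)$ of preimages in $V$ is finite and locally constant on $\R^{2n}\setminus\Sigma$. Each preimage carries a sign, that of the Jacobian of $\Log|_V$ for the complex orientation. A point of the interior of $P$ is called a regular value of $\mu|_{\oV}$ if it corresponds to a regular value of $\Log|_V$.

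\begin{lemma}\label{degree}
Let $f$ be either $\Log|_V$ or $\mu|_{\oV}$. Let $U\subset\R^{2n}$ be open and connected, and let $W$ be open and closed in $f^{-1}(U)$. Then there is an integer $\deg W$ such that
$$\int_Wf^*\omega=\deg W\cdot\int_U\omega$$
for every $2n$-form $\omega$ with compact support in $U$. It is the sum of the signs of the points of $W$ over any regular value in $U$. If $f=\mu|_{\oV}$ and $U\not\subset P$, then $\deg W=0$.
\end{lemma}

\begin{proof}
The map $f:W\to U$ is proper. By Stokes' theorem for analytic varieties \cite[Chapter 0]{GH}, the left hand side vanishes if $\omega$ is the differential of a compactly supported form. Since $H^{2n}_c(U;\R)=\R$, it is a constant multiple of $\int_U\omega$. To compute the constant, take $\omega$ supported near a regular value, or near a point outside $P$.
\end{proof}

\begin{remark}\label{local}
\begin{enumerate}
\item Taking $W=\oV$ we see that the signs add up to zero over every regular value. Hence $m(x)$ is even.

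\item Suppose that $w$ is isolated in its fibre under $f$. Choose a small relatively compact neighbourhood $\Omega$ of $w$ whose closure contains no other point of that fibre. If $U$ is a small enough ball about $f(w)$, then $W=\Omega\cap f^{-1}(U)$ is open and closed in $f^{-1}(U)$. We call $W$ a \emph{standard neighbourhood} of $w$. Its degree does not depend on the choices, and is the \emph{local degree} at $w$. If $f=\mu|_{\oV}$ and $w\notin T$, then $\mu(w)$ lies on the boundary of $P$, so the local degree is zero.
\end{enumerate}
\end{remark}

\subsection{The self-intersection number}
Let $V^c$ be the complex conjugate of $V$. Consider the two quotient maps
$$q:V\times V\longrightarrow T,\qquad q^c:V\times V^c\longrightarrow T,\qquad (p,p')\longmapsto p/p'.$$
Their fibres over $t$ are $V\cap tV$ and $V\cap tV^c$. By definition $\alpha(V)$ is the degree of $q^c$, taken to be zero if $q^c$ is not dominant.

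\begin{lemma}\label{alpha}
If $X_P$ is smooth and $\oV$ meets every orbit properly, then $\alpha(V)=[\oV]\cdot[\oV]=\deg q$.
\end{lemma}

\begin{proof}
Let $V'$ be $V$ or $V^c$, and apply Kleiman's transversality theorem \cite{Kl} in each orbit. In an orbit of codimension $j>0$ we have $2(n-j)<2n-j$. So for generic $t$ the closures of $V$ and $tV'$ meet only in $T$, and they meet there transversally at smooth points. This gives $\deg q=[\oV]\cdot[\oV]$ and $\deg q^c=[\oV]\cdot[\overline{V^c}]$.

Conjugation extends to $X_P$, maps each orbit closure to itself and preserves intersection numbers of algebraic cycles. The orbit closures generate the homology of $X_P$ \cite[Chapter 5]{Fu}. Hence $[\overline{V^c}]=[\oV]$ by Poincar\'e duality.
\end{proof}

The next proposition is Mikhalkin's inequality \cite{Mi}, in the form that we need. We recall the proof.

\begin{proposition}\label{volume}
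Assume that $\alpha(V)>0$. Then the points of $V$ that are mapped to regular values are dense in $V$, and
$$\Vol\A(V)+\Vol\{x\notin\Sigma: m(x)\ge4\}\ \le\ \frac{\pi^{2n}}2\,\alpha(V).$$
\end{proposition}

\begin{proof}
Write $\log z=x+i\theta$, and regard the tangent space $T_pV$ at a smooth point as a subspace of $\C^{2n}$ by means of these coordinates. The following conditions are equivalent:
\begin{itemize}
\item $x$ is a system of local coordinates on $V$ at $p$;
\item $\theta$ is a system of local coordinates on $V$ at $p$;
\item $T_pV$ meets its complex conjugate only in $0$;
\item $q^c$ is a local isomorphism at $(p,\bar p)$.
\end{itemize}
The points $(p,\bar p)$ form a totally real submanifold of maximal dimension in the connected manifold $V_{\rm reg}\times V^c_{\rm reg}$. Since $q^c$ is dominant, its Jacobian does not vanish identically on them. So the conditions hold on a dense open subset of $V$. There $\Log$ is a local diffeomorphism, and the preimage of $\Sigma$ is nowhere dense. This proves the first assertion.

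At such a point $T_pV$ is the graph $\theta=Jx$ of a real linear map. As $T_pV$ is a complex subspace, $J^2=-1$, and so $\det J=1$. Thus the volume forms $dx$ and $d\theta$ agree on $V$. The map $V\to S$, $p\mapsto p/\bar p=e^{2i\theta}$, has at most $\alpha(V)$ preimages over almost every point, because a proper subvariety of $T$ meets $S$ in a null set. Therefore
$$\int_{\R^{2n}}m(x)\,dx=\int_V|dx|=\int_V|d\theta|\le 2^{-2n}(2\pi)^{2n}\alpha(V).$$
By Remark \ref{local} (1) we have $m\ge2$ almost everywhere on $\A(V)$, and the result follows.
\end{proof}

\section{Fibres with four points}

\subsection{The collapsed locus}

\begin{definition}
Let $Z$ be a closed subvariety of a complex torus. Its \emph{collapsed locus} $\Col(Z)$ is the set of points of $Z$ that are not isolated in their fibre under $\Log|_Z$.
\end{definition}

Two points of a torus have the same image under $\Log$ exactly when their quotient is unitary. The following lemma bounds the set of quotients in which the collapsed locus takes part.

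\begin{lemma}\label{ratios}
Let $O$ be a complex torus with compact subtorus $S_O$. Let $Y\subset Z\subset O$ be closed subvarieties with $\Col(Z)\subset Y$ and $\dim Y\le e$. Then the semialgebraic set
$$\{\,w/w'\in S_O\ :\ w,w'\in Z,\ \text{and } w\in Y \text{ or } w'\in Y\,\}$$
has real dimension at most $2e$.
\end{lemma}

\begin{proof}
The quotients with $w,w'\in Y$ lie in a complex subvariety of $O$ of dimension at most $2e$. As $S_O$ is totally real, it meets this subvariety in a set of real dimension at most $2e$.

Suppose now that $w\in Y$ and $w'\notin Y$. Then $w'$ is an isolated point of the fibre of $\Log|_Z$ through $w$. This fibre is semialgebraic, so for each $w$ there are only finitely many $w'$. These pairs therefore form a set of real dimension at most $\dim_\R Y\le2e$. The remaining case is symmetric.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$ and $\alpha(V)>0$, and let $X_P$ be any projective toric variety in which $\oV$ meets every orbit properly. Assume that $\Col(V)$ is not Zariski dense in $V$, and that $\Col(D)$ is not Zariski dense in $D$ for any boundary divisor $D$. Then $m(x)\ge4$ for some regular value $x$, and
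$$\Vol\A(V)<\frac{\pi^{2n}}2\,\alpha(V).$$
\end{theorem}

The function $m$ is locally constant, so the inequality follows from the first assertion and Proposition \ref{volume}. Since $m$ is even, to prove the first assertion we assume that
\begin{equation}\label{two}
m(x)\le2\quad\text{for every regular value }x,
\end{equation}
and we look for a contradiction. The hypotheses of Theorem \ref{main} and \eqref{two} are in force until the end of this section.

Let us call $(p,p')\in V\times V$ a \emph{regular pair} if $p\ne p'$ and $\Log p=\Log p'$ is a regular value. By \eqref{two} and Remark \ref{local} (1), a regular pair is a whole fibre of $\Log|_V$, and its two points have opposite signs.

\subsection{A loop of pairs}
For each orbit $O$ of $X_P$ we define a closed subvariety $Y_O$ of $\oV\cap O$. If $\operatorname{codim}O\le1$, it is the Zariski closure of $\Col(\oV\cap O)$. If $\operatorname{codim}O\ge2$, it is all of $\oV\cap O$.

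Let $B_O$ be the set of $s\in S$ such that $w=s\,w'$ for some $w,w'\in\oV\cap O$, at least one of which lies in $Y_O$. Let $B\subset S$ be the union of all the $B_O$ and of the stabilizers in $S$ of the orbits of codimension at most one. In particular $1\in B$.

\begin{lemma}\label{bad}
We have $\dim_\R B\le2n-2$.
\end{lemma}

\begin{proof}
Let $j=\operatorname{codim}O$. The kernel of $S\to S_O$ is the stabilizer of $O$ in $S$, and it has dimension $j$. So Lemma \ref{ratios} gives $\dim_\R B_O\le2\dim Y_O+j$. By hypothesis $\dim Y_O$ is at most $n-1$ if $j=0$, at most $n-2$ if $j=1$, and at most $n-j$ if $j\ge2$. The resulting bounds are $2n-2$, $2n-3$ and $2n-j$. Finally, the stabilizers included in $B$ have dimension at most $1$, and $1\le 2n-2$ because $n\ge2$.
\end{proof}

\begin{proposition}\label{loop}
There are continuous loops $p,p':\R/\Z\to\oV$ and $s:\R/\Z\to S\setminus B$ such that:
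\begin{itemize}
\item[(a)] $p(\tau)=s(\tau)\,p'(\tau)$ for all $\tau$;
\item[(b)] the first coordinate of $s$ has non-zero winding number;
\item[(c)] each $(p(\tau),p'(\tau))$ is a limit of regular pairs.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{alpha}, applied in a suitable smooth compactification, $q$ has degree $\alpha(V)>0$. Choose a proper closed subvariety $\Delta\subset T$ over whose complement $q$ is a finite unramified covering. Since $\dim Y_T<n$, we may assume that $\Delta$ contains $1$, $q(Y_T\times V)$ and $q(V\times Y_T)$. Then
$$\mathcal P=q^{-1}(S\setminus\Delta)$$
is a semialgebraic manifold of real dimension $2n$. It consists of pairs of distinct points outside $\Col(V)$ with the same image under $\Log$. So the map $\mathcal P\to\R^{2n}$, $(p,p')\mapsto\Log p$, has finite fibres, and the preimage of $\Sigma$ has real dimension less than $2n$. It follows that the regular pairs are dense in $\mathcal P$.

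Consider the cosets in $S$ of the circle $\{(\zeta,1,\ldots,1):|\zeta|=1\}$. They form a torus of dimension $2n-1$. Those which meet $B$ form a subset of dimension at most $2n-2$, by Lemma \ref{bad}. The same is true of those contained in $\Delta$, since $\dim_\R(S\cap\Delta)\le2n-1$. So we can choose $s_0\in S$ whose coset is disjoint from $B$ and is not contained in $\Delta$. The complex curve
$$L=\{s_0\cdot(\zeta,1,\ldots,1):\zeta\in\C^*\}$$
then meets $\Delta$ in finitely many points.

Let $C^\circ$ be a connected component of $q^{-1}(L\setminus\Delta)$, and let $C$ be the compact Riemann surface that completes it. The function $\zeta$ extends to a branched covering $C\to\PP^1$. The two projections $C^\circ\to V$ extend to holomorphic maps $C\to\oV$.

Paths can be lifted through a branched covering, so we may lift the unit circle repeatedly. The fibre over the base point is finite, so some point of it is visited twice. We obtain a loop in $C$ that covers the unit circle $k$ times, for some $k\ge1$. Let $p$ and $p'$ be its images under the two projections, and set $s=s_0\cdot(\zeta,1,\ldots,1)$ along it. Then (b) holds. For all but finitely many $\tau$ the loop lies in $C^\circ$, so that $(p(\tau),p'(\tau))\in\mathcal P$ and (a) holds. By continuity (a) holds for all $\tau$, and (c) follows from the density of the regular pairs in $\mathcal P$.
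\end{proof}

\begin{lemma}\label{inside}
For every $\tau$, the points $p(\tau)$ and $p'(\tau)$ are distinct and belong to $V\setminus\Col(V)$.
\end{lemma}

\begin{proof}
By (a), the points $w=p(\tau)$ and $w'=p'(\tau)$ lie in the same orbit $O$ and in the same fibre of $\mu$. As $s(\tau)\notin B_O$, neither of them is in $Y_O$. Hence $\operatorname{codim}O\le1$. As $s(\tau)$ is not in the stabilizer of $O$, we have $w\ne w'$. It remains to exclude the case $\operatorname{codim}O=1$.

The fibre of $\mu|_{\oV}$ through $w$ is a fibre of $\Log$ on $\oV\cap O$, so $w$ and $w'$ are isolated in it. Take disjoint standard neighbourhoods $W$ and $W'$ of them over the same ball. If $O\ne T$, then $\deg W=0$ by Remark \ref{local} (2). By (c) there is a regular pair in $W\times W'$. Its two points form a whole fibre, so $W$ contains exactly one point over a regular value. This gives $\deg W=\pm1$, a contradiction.
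\end{proof}

We set $x(\tau)=\Log p(\tau)=\Log p'(\tau)$. This loop may well pass through critical values. Nevertheless one has:

\begin{lemma}\label{sheets}
The fibre of $\Log|_V$ over $x(\tau)$ is $\{p(\tau),p'(\tau)\}$. The local degrees at these two points are $\varepsilon$ and $-\varepsilon$, where $\varepsilon=\pm1$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
By Lemma \ref{inside} we can take disjoint standard neighbourhoods $W$ of $p(\tau)$ and $W'$ of $p'(\tau)$ over a ball $U$. By (c) there is a regular pair in $W\times W'$, whence $\deg W=-\deg W'=\pm1$. So every regular value in $U$ has a preimage in $W$ and one in $W'$, and by \eqref{two} it has no other.

The complement of $W\cup W'$ in $V\cap\Log^{-1}(U)$ is open in $V$, and we have just seen that none of its points is mapped to a regular value. By Proposition \ref{volume} it is empty. This proves the assertion about the fibre.

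If $\tau_1$ is close to $\tau$, then $p(\tau_1)\in W$ and $p'(\tau_1)\in W'$. Thus $p(\tau_1)$ is the only point of $W$ over $x(\tau_1)$, and its local degree is $\deg W$. So the local degree at $p(\tau)$ is locally constant in $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $K$, $K_+$ and $K_-$ be the images of the loops $x$, $p$ and $p'$. By Lemma \ref{sheets}, the set $V\cap\Log^{-1}(K)$ is the disjoint union of the compact sets $K_+$ and $K_-$, and $\Log$ maps each of them bijectively, hence homeomorphically, onto $K$.

Let $a=z_1/|z_1|:T\to S^1$. The restrictions of $a$ to $K_\pm$ give two continuous maps $K\to S^1$. Extending these to a neighbourhood of $K$ and smoothing them, we obtain smooth $S^1$-valued maps $\psi_\pm$ near $K$ such that
\begin{equation}\label{close}
\Big|\arg\frac{a}{\psi_\pm\circ\Log}\Big|<\frac\pi2
\end{equation}
on $K_\pm$. Since $\Log$ is proper, $K$ has a connected open neighbourhood $U$ for which
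$$V\cap\Log^{-1}(U)=W_+\sqcup W_-,$$
where $W_\pm$ is an open set containing $K_\pm$ on which \eqref{close} still holds. By Lemma \ref{sheets} we have $\deg W_\pm=\pm\varepsilon$.

Let $\beta_\pm$ be the pull-back by $\psi_\pm$ of the angular form of $S^1$, and let $h_\pm$ be the argument in \eqref{close}. Then $\beta_\pm$ is a closed $1$-form on $U$, the function $h_\pm$ is smooth near $W_\pm$, and
\begin{equation}\label{forms}
d\theta_1=\Log^*\beta_\pm+dh_\pm\qquad\text{on }W_\pm.
\end{equation}

By Poincar\'e duality there is a closed $(2n-1)$-form $\eta$ with compact support in $U$ such that
$$\int_U\eta\wedge\beta=\oint_x\beta$$
for every closed $1$-form $\beta$ on $U$. Since $H^{2n-1}_c(\R^{2n};\R)=0$, we have $\eta=d\xi$ for a form $\xi$ with compact support in $\R^{2n}$. Stokes' theorem gives
$$\int_V\Log^*\eta\wedge d\theta_1=\int_Vd\big(\Log^*\xi\wedge d\theta_1\big)=0.$$
It also gives $\int_{W_\pm}\Log^*\eta\wedge dh_\pm=0$, because $h_\pm\Log^*\eta$ has compact support in $W_\pm$. Using \eqref{forms} and Lemma \ref{degree}, we get
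\begin{align*}
0&=\int_{W_+}\Log^*(\eta\wedge\beta_+)+\int_{W_-}\Log^*(\eta\wedge\beta_-)\\
&=\varepsilon\Big(\oint_x\beta_+-\oint_x\beta_-\Big)
=\varepsilon\Big(\oint_pd\theta_1-\oint_{p'}d\theta_1\Big)
=\varepsilon\oint_sd\theta_1 .
\end{align*}
This contradicts Proposition \ref{loop} (b). \hfill$\Box$

\begin{remark}
We used $n\ge2$ only in Lemma \ref{bad}. For $n=1$ the stabilizers of the boundary orbits are circles in the $2$-torus $S$. For a curve with two-dimensional Newton polygon, every non-contractible loop in $S$ meets one of them, and this is why the argument does not apply to Harnack curves.
\end{remark}

\subsection{Opposite faces}
We now give a combinatorial condition under which nothing is collapsed. Two faces of a polytope $G$ are \emph{opposite} if they are the faces on which some non-constant affine function on $G$ attains its maximum and its minimum.

\begin{lemma}\label{opposite}
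Assume that $\oV$ meets every orbit of $X_P$ properly, and let $G$ be a face of $P$, possibly $P$ itself. If $\Col(\oV\cap O_G)\ne\emptyset$, then $G$ has two opposite faces which both have dimension at least $n$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Zariski closure in $O_G$ of an infinite fibre of $\Log$ on $\oV\cap O_G$, lying over a point $x$. In coordinates on $O_G$, consider the antiholomorphic involution $\iota(z)=e^{2x}/\bar z$. It fixes the fibre pointwise and it maps algebraic sets to algebraic sets, so $\iota(\Gamma)=\Gamma$. Moreover $\Log\iota(z)=2x-\Log z$.

The affine variety $\Gamma$ has positive dimension, so it is not compact. Hence it contains a sequence of points $z^{(k)}$ such that $\Log z^{(k)}$ tends to infinity, with a limit direction $v\neq0$. The sequence $\Log\iota(z^{(k)})$ has limit direction $-v$. We regard $v$ as a non-constant affine function on $G$. Let $F_+$ and $F_-$ be the faces of $G$ where it is maximal and minimal.

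If $m\in F_+$ and $m'\in G\setminus F_+$ are lattice points, then $\chi^{m'-m}(z^{(k)})\to0$. So any accumulation point of the $z^{(k)}$ in $X_P$ lies in $\oV\cap O_F$ for some face $F\subset F_+$. As $\oV$ meets $O_F$ properly, $\operatorname{codim}O_F\le n$, and thus $\dim F_+\ge\dim F\ge n$. The sequence $\iota(z^{(k)})$ gives $\dim F_-\ge n$ in the same way.
\end{proof}

Theorem \ref{main} and Lemma \ref{opposite} together give:

\begin{theorem}\label{polytope}
Let $n\ge2$ and $\alpha(V)>0$, and assume that $\oV$ meets every orbit of $X_P$ properly. Assume also that neither $P$ nor any facet of $P$ has two opposite faces both of dimension at least $n$. Then the conclusions {\rm (i)} and {\rm (ii)} of Theorem \ref{theorem-1} hold. \hfill$\Box$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem-1}]
We check the condition on opposite faces. Suppose that a linear function $v\neq 0$ is maximal and minimal on faces $F_+$ and $F_-$ of $P$ of dimension at least $n$. Then $v$ and $-v$ lie in the normal cones of $F_+$ and $F_-$, which have dimension at most $n$. By Carath\'eodory's theorem, each of them is a non-negative combination of at most $n$ outer facet normals. Adding the two expressions we get a non-trivial linear relation among at most $2n$ facet normals, contrary to the hypothesis.

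For a facet $G$ we argue in the same way modulo the normal $\nu$ of $G$. The normal cones now have dimension at most $n-1$, and they are generated by the classes of normals of other facets of $P$. We get a non-trivial relation among $\nu$ and at most $2n-2$ other facet normals, which is again impossible. So Theorem \ref{polytope} applies.
\end{proof}

\begin{example}\label{dense}
The hypothesis on collapsed loci in Theorem \ref{main} is not automatic. Let $V\subset(\C^*)^4$ be the closure of the set of points
$$\Big(b,\ 1-b,\ z,\ \frac{z-b}{1-bz}\Big).$$
The first two coordinates give a line, and for generic $b$ the last two give a curve that is not a coset of a subtorus. So $\Log|_V$ is a local diffeomorphism at a general point, and $\alpha(V)>0$. For real $b\ne0,\pm1$ the circle $|z|=1$ is contained in a single fibre of $\Log$, and the union of these circles is Zariski dense in $V$. Theorem \ref{main} says that a variety of dimension $n\ge2$ attaining \eqref{bound}, if there is one, must show this behaviour itself or on a boundary divisor.
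\end{example}

\section{Applications to complete intersections and linear spaces}

\subsection{Projective varieties and complete intersections}

\begin{corollary}\label{projective}
Let $n\ge2$, and let $\oV\subset\PP^{2n}$ be an irreducible variety of dimension $n$ and degree $d$. Assume that at most $n$ of the homogeneous coordinates vanish at each point of $\oV$. Then $V=\oV\cap T$ covers an open subset of its amoeba at least four times, and
$$\Vol\A(V)<\frac{\pi^{2n}d^2}{2}.$$
\end{corollary}

\begin{proof}
Suppose that $\oV$ met a coordinate subspace of codimension $j\le n$ in dimension greater than $n-j$. Cutting with $n-j+1$ further coordinate hyperplanes, we would find a point of $\oV$ with $n+1$ vanishing coordinates. So $\oV$ meets every orbit properly, and $\alpha(V)=d^2$ by Lemma \ref{alpha}. Any $2n$ of the $2n+1$ facet normals of a simplex are linearly independent, so Theorem \ref{theorem-1} applies.
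\end{proof}

\begin{corollary}\label{ci}
Let $n\geq2$ and let $P$ be as in Theorem \ref{theorem-1}. Let $f_1,\ldots,f_n$ be Laurent polynomials with Newton polytopes $d_1P,\ldots,d_nP$, which define a reduced and irreducible variety $V\subset T$. Assume that for every face of $P$ of dimension less than $n$, the corresponding truncations of the $f_i$ have no common zero in $T$. Then
$$\Vol\A(V)<\frac{\pi^{2n}}2\,(2n)!\,\Vol(P)\,(d_1\cdots d_n)^2 .$$
\end{corollary}

\begin{proof}
The $f_i$ are sections of ample line bundles on $X_P$, and their common zero set $Z$ misses the orbits of dimension less than $n$. The boundary of an orbit closure supports an ample Cartier divisor. So if $Z$ met some $\overline{O}_F$ with $\dim F\ge n$ in dimension greater than $\dim F-n$, the same would hold for a facet of $F$, and finally $Z$ would meet the closure of an orbit of dimension $n-1$. Hence $Z$ meets every orbit properly, and so does $\oV$.

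As in the proof of Lemma \ref{alpha}, for generic $t$ the sets $Z$ and $tZ$ meet only in $T$, and they do so transversally. The number of intersection points is therefore the product of the $2n$ ample classes, and we get $\alpha(V)=(2n)!\Vol(P)(d_1\cdots d_n)^2>0$ (see \cite[Chapter 5]{Fu}). Now apply Theorem \ref{theorem-1}.
\end{proof}

\subsection{Linear spaces}
For $d=1$, Corollary \ref{projective} can be stated in the language of phase retrieval.

\begin{corollary}\label{phase}
Let $n\ge2$, and let $\ell_0,\ldots,\ell_{2n}$ be linear forms on $\C^{n+1}$, any $n+1$ of which are linearly independent. Then there is a non-empty open set of vectors $w\in\C^{n+1}$ for which the equations
$$|\ell_i(w')|=|\ell_i(w)|,\qquad i=0,\ldots,2n,$$
have at least four pairwise non-proportional solutions $w'$.
\end{corollary}

\begin{proof}
The forms $\ell_i$ embed $\PP^n$ linearly in $\PP^{2n}$, and at most $n$ of them vanish at any point. By Corollary \ref{projective}, there is a non-empty open set of points $[w]$ whose fibre under $\Log$ has at least four points $[w']$. For each of these we have $|\ell_i(w')/\ell_0(w')|=|\ell_i(w)/\ell_0(w)|$ for all $i$, and it suffices to scale $w'$ so that $|\ell_0(w')|=|\ell_0(w)|$.
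\end{proof}

\end{document}
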